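\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[plainpages=false]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\pd}{\partial}
\newcommand{\uS}{\mathbb{S}^{n-1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title[The Orlicz-Christoffel-Minkowski flow]{A short proof of subconvergence for the Orlicz-Christoffel-Minkowski flow}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ju, Li and Liu proved long-time existence and subsequential convergence for an anisotropic flow of convex hypersurfaces driven by the $k$-th elementary symmetric function of the principal radii. We give a simpler proof. The principal curvatures are estimated directly from bounds on the support function, without any bound on the speed, and the hypothesis on the anisotropy enters through a single Cauchy-Schwarz inequality. The separate lower estimate for the speed is no longer needed.
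\end{abstract}

\maketitle

\section{Introduction}

Let $X_0:\uS\to\R^n$ parametrize a smooth closed hypersurface $M_0$ that surrounds the origin and is strictly convex, meaning that its principal curvatures are positive. This note concerns the hypersurfaces $M_t=X(\uS,t)$ defined by
\begin{equation}\label{feq}
\frac{\pd X}{\pd t}=\eta(t)\,\frac{\langle X,\nu\rangle\,\varphi(\langle X,\nu\rangle)}{f(\nu)}\,\sigma_k\,\nu-X,
\qquad X(\cdot,0)=X_0 .
\end{equation}
The data $f\in C^\infty(\uS)$ and $\varphi\in C^\infty(0,\infty)$ are positive, and $\nu$ is the outer unit normal. The function $\sigma_k$ is the $k$-th elementary symmetric function of the principal radii of curvature, scaled to equal $1$ on the unit sphere. In terms of the support function $h$ of $M_t$, the global factor is
\begin{equation}\label{eta}
\eta(t)=\frac{\int_{\uS}fh/\varphi(h)\dd x}{\int_{\uS}h\sigma_k\dd x}.
\end{equation}
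Stationary hypersurfaces solve the Orlicz-Christoffel-Minkowski equation
\begin{equation}\label{eq}
c\,\varphi(h)\,\sigma_k=f\quad\text{on }\uS,\qquad c>0.
\end{equation}

For $k=n-1$, equation \eqref{eq} is the smooth Orlicz-Minkowski problem; see \cite{HLYZ}, and \cite{BIS} for a flow approach. For $k<n-1$ and $\varphi(s)=s^{1-p}$ it is the $L_p$-Christoffel-Minkowski problem. Under convexity conditions on $f$, this was solved by Guan and Ma \cite{GuanMa} for $p=1$, by Hu, Ma and Shen \cite{HMS} for $p\ge k+1$, and by Guan and Xia \cite{GuanXia} for $1<p<k+1$ and even $f$. Proofs by flows are due to Ivaki \cite{Ivaki}, Sheng and Yi \cite{ShengYi}, and Zhang \cite{Zhang}.

The flow \eqref{feq} with non-homogeneous $\varphi$ was studied by Ju, Li and Liu \cite{JLL}. Later variants include flows without a global term \cite{DingLi} and a capillary flow \cite{MWZ}. To state the results of \cite{JLL}, put
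\[
q(s)=-\frac{s\varphi'(s)}{\varphi(s)},\qquad \phi(s)=\int_0^s\frac{\dd\tau}{\varphi(\tau)},
\]
and write $\nabla$ and $I$ for the connection and the metric of $\uS$. The growth assumption is the following.

\medskip
{\bf (A)} There are $\alpha,\varepsilon>0$ with $\varphi(s)>\alpha s^{-k-\varepsilon}$ for small $s$, and $\phi(s)\to\infty$ as $s\to\infty$.

\begin{theorem}[\cite{JLL}]\label{thm1}
Let $1\le k<n-1$. Suppose that {\bf (A)} holds, that $q'\le0$ and $1\le q\le a$ for a constant $a$, and that
\begin{equation}\label{fcond}
(k+1)f^{-\frac1{k+a}}I+(k+a)\nabla^2\big(f^{-\frac1{k+a}}\big)>0 .
\end{equation}
Then, for every $M_0$ as above, \eqref{feq} has a unique smooth strictly convex solution, defined for all $t\ge0$. Along some sequence $t_j\to\infty$, the hypersurfaces $M_{t_j}$ converge in $C^\infty$ to a smooth closed strictly convex hypersurface whose support function solves \eqref{eq} for some $c>0$.
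\end{theorem}

\begin{theorem}[\cite{JLL}]\label{thm2}
Let $1\le k<n-1$ and $f\equiv1$. If {\bf (A)} holds, $q'\le0$ and $q\ge1$, then the conclusions of Theorem \ref{thm1} hold.
\end{theorem}

\begin{corollary}\label{cor}
In the setting of either theorem, \eqref{eq} has a smooth, positive, strictly convex solution for some $c>0$.
\end{corollary}

We prove the two theorems together, using only {\bf (A)} and the following condition.

\medskip
{\bf (B)} We have $q\ge1$ and $q'\le0$, and for each $s>0$ the function $g=f^{-1/(k+q(s))}$ satisfies $\nabla^2g+gI>0$.
\medskip

With $\ell=-\log f$, the last requirement says that
\begin{equation}\label{B}
k+q+\nabla_{11}\ell+\frac{(\nabla_1\ell)^2}{k+q}>0
\end{equation}
for every value $q=q(s)$ and every unit tangent vector $e_1$. This is clear if $f\equiv1$. It also holds under the hypotheses of Theorem \ref{thm1}, because $1\le q\le a$ and \eqref{fcond} reads $k+1+\nabla_{11}\ell+(\nabla_1\ell)^2/(k+a)>0$.

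The proofs in \cite{Ivaki,JLL,MWZ,ShengYi,Zhang} first bound $\sigma_k$ from both sides and then estimate the largest principal curvature $\kappa$. In \cite{JLL} this takes three maximum principle arguments. The last of them combines inverse concavity, Young's inequality and a long completion of squares. We reverse the order, and start with the function
\[
\log\kappa-\log h+\tfrac A2|X|^2 .
\]
The term $-X$ in \eqref{feq}, acting on $|X|^2$, cancels the only bad term that does not contain the speed as a factor. The speed then divides out, and $\kappa$ is bounded in terms of the bounds on $h$. The first-derivative terms that remain form a sum of squares whose weights add up to $k+q$, so Cauchy-Schwarz gives \eqref{B} at once. After that, the lower bound for $\sigma_k$ is automatic and the upper bound takes a few lines.

The individual tools are known. Test functions of this shape occur in \cite{GRW}, and in \cite{ShengYi} for the Gauss curvature, where they are applied after the speed estimates. Lemma \ref{alg} is a form of the convexity property of $\log\sigma_k$ used by Gao, Li and Ma \cite{GLM}. Lemma \ref{upper} is Tso's argument \cite{Tso}, adapted to expanding flows as in \cite{Ivaki}. The functionals in Lemma \ref{mono} are those of \cite{JLL}, and writing the derivative as the integral of a square follows \cite{BIS}. Our contribution is the proof of Lemma \ref{curv} and the shortening it permits. No result of \cite{JLL} is assumed.

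Section 2 contains the basic identities, Section 3 the estimates and long-time existence, and Section 4 the convergence.

\section{Preliminaries}

We parametrize $M_t$ by its normal $x\in\uS$ and work in orthonormal frames on $\uS$. The following facts are standard, see \cite{Urbas}. The point with normal $x$ is $\nabla h+hx$. Its length $\rho$ satisfies
\[
\rho^2=h^2+|\nabla h|^2,\qquad \max\rho=\max h.
\]
The principal radii $\lambda_1\le\dots\le\lambda_{n-1}$ are the eigenvalues of $b=\nabla^2h+hI$, and we put $\kappa=1/\lambda_1$. The tensor $\nabla b$ is totally symmetric, and the Ricci identity gives
\begin{equation}\label{ricci}
\nabla_{11}b_{ii}-\nabla_{ii}b_{11}=b_{ii}-b_{11}\qquad\text{(no summation)}.
\end{equation}
The tensor $\sigma_k^{ij}=\pd\sigma_k/\pd b_{ij}$ is positive definite and divergence free, and $\sigma_k^{ij}b_{ij}=k\sigma_k$. Two integrations by parts therefore show that $V(h)=\int_{\uS}h\sigma_k\dd x$ has first variation
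\begin{equation}\label{var}
\frac{\dd}{\dd s}\Big|_{s=0}V(h+su)=(k+1)\int_{\uS}u\,\sigma_k\dd x .
\end{equation}

Set
\[
N=\frac{h\varphi(h)}{f},\qquad S=N\sigma_k,\qquad F=\eta S .
\]
The flow \eqref{feq} is equivalent to
\begin{equation}\label{seq}
\pd_th=F-h ;
\end{equation}
one recovers $X$ by composing $\nabla h+hx$ with the flow of the vector field $-b^{-1}\nabla F$, started at the Gauss map of $X_0$.

By \eqref{var}, the derivative of $\eta$ in a direction $u$ is the integral of $u$ against a smooth function. So where $h>0$ and $b>0$, the linearization of \eqref{seq} is parabolic and its nonlocal term has order zero. Schauder theory and the inverse function theorem thus give a smooth solution for a short time. The difference $u$ of two solutions satisfies a linear parabolic equation with source bounded by $C\max|u(\cdot,t)|$, so $u=0$ by the maximum principle. From now on $h$ is the solution with $h>0$ and $b>0$ on its maximal interval $[0,T)$.

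\begin{lemma}\label{mono}
Along \eqref{seq}, $J=\int_{\uS}f\phi(h)\dd x$ is constant, and
\[
\frac{\dd V}{\dd t}=(k+1)\int_{\uS}\frac{(\pd_th)^2}{\eta N}\dd x .
\]
\end{lemma}

\begin{proof}
By \eqref{eta}, $J'=\int f\,\pd_th/\varphi(h)=\eta V-\int fh/\varphi(h)=0$. Hence \eqref{var} gives
\[
V'=(k+1)\int_{\uS}\Big(\sigma_k-\frac{f}{\eta\varphi(h)}\Big)\pd_th\dd x ,
\]
and the bracket equals $\pd_th/(\eta N)$.
\end{proof}

Let
\[
F^{ij}=\eta N\sigma_k^{ij},\qquad \cL=\pd_t-F^{ij}\nabla_{ij},\qquad \cT=\sum_iF^{ii}.
\]
At a point where $b=\operatorname{diag}(\lambda_i)$, let $\theta_i=\lambda_i\sigma_k^{ii}/\sigma_k>0$. This is the fraction of $\sigma_k$ coming from the monomials that contain $\lambda_i$. The largest monomial contains $\lambda_{n-1}$, so
\begin{equation}\label{theta}
\sum_i\theta_i=k,\qquad \theta_{n-1}\ge\binom{n-1}{k}^{-1},\qquad F^{ij}=F\,\frac{\theta_i}{\lambda_i}\,\delta_{ij}.
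\end{equation}
In what follows $q$ stands for $q(h)$.

\begin{lemma}\label{evol}
Along \eqref{seq},
\begin{align}
\cL h&=h\cT-h-(k-1)F,\label{Lh}\\
\cL\frac{\rho^2}2&=F\Big((k+1)h+\langle\nabla h,\nabla\log N\rangle-\sum_i\theta_i\lambda_i\Big)-\rho^2,\label{Lrho}\\
\cL S&=S\Big(\cT-k-(q-1)\Big(\frac Fh-1\Big)\Big).\label{LS}
\end{align}
\end{lemma}

\begin{proof}
Equation \eqref{Lh} follows from $F^{ij}b_{ij}=kF$. Since $\nabla_i(\rho^2/2)=b_{ij}\nabla_jh$ and $\nabla b$ is symmetric,
\[
F^{ij}\nabla_{ij}\frac{\rho^2}2=F\langle\nabla h,\nabla\log\sigma_k\rangle+F\sum_i\theta_i\lambda_i-khF .
\]
Subtracting this from $\pd_t(\rho^2/2)=hF+\langle\nabla h,\nabla F\rangle-\rho^2$ gives \eqref{Lrho}. Finally, \eqref{LS} follows from $\pd_tb=\eta(\nabla^2S+SI)-b$ and $\pd_t\log N=-(q-1)\pd_th/h$.
\end{proof}

\begin{lemma}\label{alg}
At $b=\operatorname{diag}(\lambda_i)>0$, every symmetric matrix $B$ satisfies
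\[
D^2\log\sigma_k\,[B,B]\ge-\sum_{i,j}\frac{\theta_i}{\lambda_i\lambda_j}B_{ij}^2 .
\]
\end{lemma}

\begin{proof}
Let $Y=b^{-1/2}Bb^{-1/2}$ and $\gamma(s)=b^{1/2}e^{sY}b^{1/2}$, so that $\gamma'(0)=B$ and $\gamma''(0)=Bb^{-1}B$. Expand $\sigma_k(\gamma(s))=\sigma_k(be^{sY})$ into principal minors in an orthonormal eigenbasis of $Y$. The result is a sum of exponentials in $s$ with positive coefficients, so its logarithm is convex. The claim is the inequality $(\log\sigma_k(\gamma))''(0)\ge0$.
\end{proof}

\section{The long-time existence of the flow}

Assume {\bf (A)} and {\bf (B)}. The letter $C$ denotes positive constants that depend only on $n,k,f,\varphi$ and $M_0$. Extrema are taken over $\uS\times[0,T']$ for an arbitrary $T'<T$. We only discuss extrema attained at a positive time, since the others are controlled by $M_0$.

\begin{lemma}\label{C0}
We have $1/C\le h\le\rho\le C$, $\ 1/C\le\eta\le C$ and $V\le C$.
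\end{lemma}

\begin{proof}
As $\varphi$ decreases, $\phi$ is convex and
\[
(s-1)\phi(1)\le\phi(s)\le s/\varphi(s).
\]
The first inequality and the constancy of $J$ give $\int h\le C$. If $p$ is a point of $M_t$ farthest from the origin, then $h(x)\ge\max\{\langle p,x\rangle,0\}$. Hence $\rho\le|p|\le C\int h\le C$.

By \eqref{var}, $V$ increases along the segment from $h$ to the constant function $\max h$. With Lemma \ref{mono} this gives $V(h(\cdot,0))\le V\le C$. The numerator in \eqref{eta} lies between $J$ and $C$, so $1/C\le\eta\le C$.

At a minimum of $h$ we have $\pd_th\le0$ and $b\ge hI$. Thus $h^k\varphi(h)\le f/\eta\le C$ there, and {\bf (A)} gives $h\ge1/C$.
\end{proof}

It follows that $|\nabla h|$, $q$, $|\log N|$ and $|\nabla\log N|$ are bounded. By compactness, the left side of \eqref{B} is at least a constant $\delta>0$ along the flow. The next lemma is the main step.

\begin{lemma}\label{curv}
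We have $\kappa\le C$.
\end{lemma}

\begin{proof}
Let $w=\log h$ and $A=2/\inf h^2$, so that $A\rho^2\ge2$. It suffices to bound $\kappa$ at a maximum point of
\[
Z=\log\kappa-w+A\frac{\rho^2}2 .
\]
We may assume $Ah\lambda_1\le1$ there, since otherwise $\kappa<Ah$.

Choose a frame with $b=\operatorname{diag}(\lambda_i)$ at this point, and extend it by parallel transport along radial geodesics. The smooth function $\beta=\log b^{-1}(e_1,e_1)$ is at most $\log\kappa$, with equality at the point. So we may replace $\log\kappa$ by $\beta$ in $Z$, and then $\nabla Z=0$ and $\cL Z\ge0$ at the point. Put
\[
B_{ij}=\nabla_1b_{ij}=\nabla_ib_{1j},\qquad y_i=B_{ii}/\lambda_i .
\]
Since $\nabla_1\beta=-y_1$ and $\nabla_1(\rho^2/2)=h\lambda_1\nabla_1w$, the equation $\nabla_1Z=0$ gives
\begin{equation}\label{crit}
|y_1|=(1-Ah\lambda_1)|\nabla_1w|\le|\nabla_1w| .
\end{equation}

\emph{Step 1: the differential inequality.} From $\pd_tb=\nabla^2F+FI-b$ we get
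\[
\pd_t\beta=1-\kappa F\big(1+\nabla_{11}\log N+\nabla_{11}\log\sigma_k+(\nabla_1\log F)^2\big).
\]
Differentiating $b^{-1}$ twice gives the first line below, and Lemma \ref{alg} gives the second:
\begin{align*}
\lambda_1\nabla_{ii}\beta&=-\nabla_{ii}b_{11}+2\sum_j\frac{B_{ij}^2}{\lambda_j}-\frac{B_{i1}^2}{\lambda_1},\\
\nabla_{11}\log\sigma_k&\ge\sum_i\frac{\theta_i}{\lambda_i}\Big(\nabla_{11}b_{ii}-\sum_j\frac{B_{ij}^2}{\lambda_j}\Big).
\end{align*}
Multiply the first line by $\theta_i/\lambda_i$, sum over $i$, and add the second. By \eqref{ricci} and \eqref{theta},
\begin{align*}
\frac{F^{ij}\nabla_{ij}\beta}{\kappa F}+\nabla_{11}\log\sigma_k
&\ge\sum_i\frac{\theta_i}{\lambda_i}\Big(\lambda_i-\lambda_1+\sum_{j\ge2}\frac{B_{ij}^2}{\lambda_j}\Big)\\
&\ge k-\frac{\cT}{\kappa F}+\sum_{i\ge2}\theta_iy_i^2 .
\end{align*}
Therefore
\[
\cL\beta\le1+\cT-\kappa F\Big(k+1+\nabla_{11}\log N+(\nabla_1\log F)^2+\sum_{i\ge2}\theta_iy_i^2\Big).
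\]
The term with $i=1$ is supplied by $w$. Indeed, \eqref{Lh}, \eqref{theta} and \eqref{crit} give
\[
\cL w=\frac{\cL h}{h}+F^{ij}\nabla_iw\nabla_jw\ge\cT-1-CF+\kappa F\theta_1y_1^2 .
\]
By \eqref{Lrho}, $\cL(\rho^2/2)\le CF-\rho^2$. Combining the three inequalities,
\begin{equation}\label{main}
0\le\cL Z\le2-A\rho^2+F(C-\kappa E)\le F(C-\kappa E),
\end{equation}
where
\[
E=k+1+\nabla_{11}\log N+(\nabla_1\log F)^2+\sum_{i}\theta_iy_i^2 .
\]

\emph{Step 2: Cauchy-Schwarz.} We have $\nabla\log N=\nabla\ell-(q-1)\nabla w$ and $q'\le0$. Since $\nabla_{11}w=\lambda_1/h-1-(\nabla_1w)^2$, it follows that
\[
\nabla_{11}\log N\ge\nabla_{11}\ell+(q-1)\big(1+(\nabla_1w)^2\big)-C\lambda_1 .
\]
Thus
\[
E\ge k+q+\nabla_{11}\ell+\Big[(\nabla_1\log F)^2+(q-1)(\nabla_1w)^2+\sum_i\theta_iy_i^2\Big]-C\lambda_1 .
\]
Differentiating $F=\eta N\sigma_k$ once gives
\[
\nabla_1\ell=\nabla_1\log F+(q-1)\nabla_1w-\sum_i\theta_iy_i .
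\]
The weights $1,\,q-1,\,\theta_1,\dots,\theta_{n-1}$ are nonnegative and add up to $k+q$. By Cauchy-Schwarz, the square bracket is at least $(\nabla_1\ell)^2/(k+q)$. Hence $E\ge\delta-C\lambda_1$ by \eqref{B}. Dividing \eqref{main} by $F>0$, we obtain $\delta\kappa\le C$.
\end{proof}

\begin{lemma}\label{upper}
We have $\lambda_{n-1}\le C$.
\end{lemma}

\begin{proof}
Lemmas \ref{C0} and \ref{curv} give $F\ge\eta N\lambda_1^k\ge1/C$ and $\cT\le k\kappa F\le CF$. So \eqref{LS} implies $\cL S\le CFS$. Let $R=\sup\rho$ and $W=R^2-\rho^2/2\in[R^2/2,R^2]$. At a maximum of $S/W$ we have $\cL W/W\le\cL S/S$, and so by \eqref{Lrho}
\[
F(\theta_{n-1}\lambda_{n-1}-C)\le\cL W\le CF .
\]
By \eqref{theta}, $\lambda_{n-1}\le C$ at this point, and hence $S/W\le C$ there. Thus $\sigma_k\le C$ everywhere. The lemma follows from $\lambda_{n-1}\lambda_1^{k-1}\le\binom{n-1}k\sigma_k$ and Lemma \ref{curv}.
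\end{proof}

We now have $I/C\le b\le CI$, so $\cL$ is uniformly parabolic. Higher estimates follow in the usual way for a power of a concave speed, as in \cite{CS}. We use two interior estimates, valid for some small $\mu>0$.
\begin{enumerate}
\item[(i)] A bounded solution of a linear uniformly parabolic equation with bounded coefficients and bounded right side satisfies a $C^{\mu,\mu/2}$ estimate \cite{KS}.
\item[(ii)] A bounded solution of $G(D^2u,x)=g(x)$ satisfies a $C^{2,\mu}$ estimate if $g\in C^\mu$, $G$ is concave and uniformly elliptic in the matrix variable, and $|G(P,x)-G(P,x')|\le C(1+|P|)|x-x'|^\mu$ \cite[Theorems 6.6 and 8.1]{CC}.
\end{enumerate}

Let $t\ge\min\{1,T/2\}$. By \eqref{LS} and (i), $S$ is uniformly H\"older continuous. The function $\sigma_k^{1/k}$ is concave on positive matrices. We extend it from $\{I/C\le b\le CI\}$ to all symmetric matrices as the infimum of its tangent planes at points of this set. Then (ii) applies at each fixed time to
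\[
\sigma_k^{1/k}(\nabla^2h+hI)=(S/N)^{1/k},
\]
and bounds $h(\cdot,t)$ in $C^{2,\mu}$. Since $|\pd_th|\le C$, interpolation shows that $\nabla^2h$, and with it $\eta$, is also uniformly H\"older continuous in time. Differentiating \eqref{seq} in space and applying the Schauder estimates repeatedly, we get
\begin{equation}\label{Cm}
\|h(\cdot,t)\|_{C^m(\uS)}\le C_m\qquad\text{for every }m,
\end{equation}
with $C_m$ independent of $t$.

If $T$ were finite, $h(\cdot,t)$ would converge smoothly as $t\to T$ to a function with $h>0$ and $b>0$, and the flow could be continued. Hence $T=\infty$.

\section{Convergence of the flow}

By Lemmas \ref{mono} and \ref{C0},
\[
\int_0^\infty\!\!\int_{\uS}(\pd_th)^2\dd x\dd t\le C\sup_tV<\infty .
\]
So there are times $t_j\to\infty$ with $\pd_th(\cdot,t_j)\to0$ in $L^2(\uS)$. By \eqref{Cm} and Lemma \ref{C0}, we may pass to a subsequence along which $h(\cdot,t_j)\to h_\infty$ in $C^\infty$ and $\eta(t_j)\to c>0$. Lemmas \ref{C0} and \ref{curv} give $h_\infty>0$ and $\nabla^2h_\infty+h_\infty I>0$. Thus $h_\infty$ is the support function of a smooth closed strictly convex hypersurface, which is the $C^\infty$ limit of $M_{t_j}$. Letting $j\to\infty$ in \eqref{seq} yields
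\[
c\,\varphi(h_\infty)\,\sigma_k(\nabla^2h_\infty+h_\infty I)=f .
\]
This proves Theorems \ref{thm1} and \ref{thm2}, and Corollary \ref{cor}. \qed

\end{document}
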